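\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\OO}{{\cal O}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\bf \Large Test polynomials in two variables\\[3pt] over an arbitrary field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\renewcommand{\thefootnote}{}
\footnotetext{{\it 2020 Mathematics Subject Classification:}
Primary 14R10; Secondary 13B25, 14G17, 14R15.}}

\begin{abstract}
\noindent A polynomial $P\in K[x,y]$ is a {\it test polynomial} if the only
endomorphisms of $K[x,y]$ that fix it are automorphisms. In characteristic 0,
the test polynomials are known to be those that lie in no proper retract. We show
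that this is false over every field of characteristic $p>0$, and we determine the
test polynomials over an arbitrary field. The exceptions to the retract criterion
are exactly the non-constant polynomials in $a(v)+h(u)$, where $(u,v)$ is a pair
of coordinates, $a$ is a separable additive polynomial, the curve $a(v)+h(u)=0$
is absolutely irreducible of positive genus, and $a,h$ satisfy one explicit
condition, which is automatic over finite fields. In particular, over any field,
an endomorphism with non-zero Jacobian determinant is an automorphism as soon as
it fixes an element that is not a polynomial in a coordinate.
\end{abstract}

\section{Introduction}

Let $K$ be a field of characteristic $p\ge 0$. A {\it retract} of the algebra
$K[x,y]$ is the image of an idempotent endomorphism; it is {\it proper} if it is
neither $K$ nor $K[x,y]$. We call $(u,v)$ a {\it coordinate pair}, and $u$ a
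{\it coordinate}, if $K[u,v]=K[x,y]$. An element $P\in K[x,y]$ is a
{\it test polynomial} if every endomorphism $\varphi$ with $\varphi(P)=P$ is an
automorphism.

An element of a proper retract is not a test polynomial. For free groups, Turner
\cite{Turner} showed that retracts are the only obstruction. For algebras of rank
two, the same criterion has been established in the following cases:
\smallskip

{\bf (i)} for ${\mathbb C}[x,y]$, by Shpilrain and Yu \cite{SY};
\smallskip

{\bf (ii)} for $K[x,y]$ and for the free associative algebra
$K\langle x,y\rangle$ in characteristic 0, by Gong and Yu \cite{GY};
\smallskip

{\bf (iii)} for $K\langle x,y\rangle$ in positive characteristic, by Li and Yu
\cite{LY}.
\smallskip

This leaves $K[x,y]$ in positive characteristic, where the answer turns out to
be different. Let $p>0$, and let $n\ge2$ be prime to $p$. The polynomial
$y^p-y+x^n$ is fixed by the non-invertible mapping
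$$x\to x^p,\qquad y\to y-x^n,$$
and we shall see that it lies in no proper retract. Our main result finds all
polynomials with these two properties.

A polynomial $a(t)=\sum_i a_it^{p^i}$ is called {\it additive}; it is
{\it separable} if $a_0\neq0$. Call $f\in K[x,y]$ {\it exceptional} if $p>0$,
$f$ is absolutely irreducible, the curve $f=0$ has positive geometric genus, and
\begin{equation}\label{form}
f=a(v)+h(u),
\end{equation}
where $(u,v)$ is a coordinate pair, $a\in K[t]$ is separable and additive, and
$h\in K[t]$ satisfies
\begin{equation}\label{cond}
h(t)-h(\alpha t^q+\beta)=a(r(t))
\end{equation}
for some power $q>1$ of $p$ and some $\alpha\in K^*$, $\beta\in K$, $r\in K[t]$.
We show in Section 3 that (\ref{cond}) does not depend on the choice of the
presentation (\ref{form}).

\head{Theorem 1.} Let $K$ be any field. Every $P\in K[x,y]$ has exactly one of
the following properties:
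\smallskip

{\bf (a)} $P$ is a test polynomial;

{\bf (b)} $P$ belongs to a proper retract of $K[x,y]$;

{\bf (c)} $P$ is a non-constant element of $K[f]$ for an exceptional polynomial $f$.
\medskip

Non-injective endomorphisms are handled by an argument of Drensky and Yu
\cite{DY}. The main work is the following theorem, which extends
\cite[Theorem 2]{SY} and the polynomial case of \cite[Theorem 1.3]{GY} to all
fields, perfect or not.

\head{Theorem 2.} Let $K$ be any field, and let $\varphi$ be an injective,
non-surjective endomorphism of $K[x,y]$ that fixes a non-constant polynomial $P$.
Then $P\in K[f]$, where $f$ is either a coordinate or an exceptional polynomial.
In the second case, $f$ has a presentation (\ref{form}) for which
$$\varphi(u)=\alpha u^q+\beta,\qquad \varphi(v)=\varepsilon v+r(u),$$
with $q>1$ a power of $p$, $\alpha,\varepsilon\in K^*$, $\beta\in K$ and $r\in K[t]$.
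\medskip

The proofs in \cite{SY,GY} rest on degree estimates in terms of the Jacobian
determinant, which give no information when that determinant vanishes. We study
the fibration $f:\Aff^2\to\Aff^1$ instead. If its generic fiber has positive
genus, we show that $\varphi$ is the Frobenius map along the fibers. Lang's theorem
then presents the plane as the quotient of a product of two curves by a finite
group, and we prove that one of the two curves is a line. Pencils with one place
at infinity in characteristic $p$ were studied by Ganong \cite{Ga1}, and Step 2 of
our proof is in the spirit of that work. For purely inseparable maps between
planes, see Ganong \cite{Ga2} and Daigle \cite{Daigle}.

Theorems 1 and 2 have the following consequences.

\head{Corollary 1.} The test polynomials of $K[x,y]$ coincide with the
polynomials that lie in no proper retract if and only if $K$ has characteristic 0.

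\head{Corollary 2.} Let $K$ be an algebraic extension of $\FF_p$. Then
$P\in K[x,y]$ is a test polynomial if and only if it lies in no proper retract and
in no subalgebra $K[a(v)+h(u)]$, where $(u,v)$ is a coordinate pair, $a,h\in K[t]$,
and $a$ is separable and additive.

\head{Corollary 3.} Let $K$ be any field, and let $\varphi$ be an endomorphism
of $K[x,y]$ with Jacobian determinant $J\varphi\ne0$ that fixes a non-constant
polynomial $P$. Then $\varphi$ is an automorphism in each of the following cases:
\smallskip

{\bf (1)} $P$ is not a polynomial in a coordinate;

{\bf (2)} $J\varphi\in K^*$, and the degree $[K(x,y):\varphi(K(x,y))]$ is non-zero in $K$.
\medskip

In characteristic 0, part (1) is contained in \cite{GY}, and part (2) goes back to
\cite[Corollary 1.7]{SY0}.

\section{Proof of Theorem 2}

Let $k$ be an algebraic closure of $K$, and put $A=k[x,y]$, $L=k(x,y)$,
$X=\Spec A$. The $k$-linear extension of $\varphi$ to $A$ is again injective and
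not surjective. We write $J(w_1,w_2)$ for the Jacobian determinant of two polynomials.

We use the standard fact that a subalgebra of $A$ of transcendence degree 1 which
is algebraically closed in $A$ is generated by one element (see \cite{Zaks}). Thus
the elements of $A$ algebraic over $k(P)$ form a ring $k[f]$, and
$\varphi(k[f])\subseteq k[f]$. Write $P=P_0(f)$. Since $P_0(\varphi(f))=P_0(f)$,
the polynomial $\varphi(f)$ has degree 1 in $f$. All the $\varphi^n(f)$ are roots of
the equation $P_0(t)=P$, so $\varphi$ acts on $k[f]$ as an automorphism of finite
order. We replace $\varphi$ by a power and assume that
$$\varphi(f)=f.$$
We return to the original endomorphism at the end of the proof.

\head{Lemma 1.} If an injective endomorphism $\varphi$ of $A$ maps a subalgebra
$S$ of transcendence degree 2 onto itself, then $\varphi$ is an automorphism.

\head{Proof.} The fields $L$ and $\varphi(L)\subseteq L$ have the same finite
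degree over the fraction field of $S$, so $\varphi(L)=L$. Hence $\varphi$ maps the
integral closure $S_1$ of $S$ in $L$ onto itself. We have $S_1\subseteq A$, and
$S_1$ has fraction field $L$. So the greatest common divisor $\Delta$ of all
$J(w_1,w_2)$ with $w_1,w_2\in S_1$ is non-zero. By the chain rule,
$J\varphi\cdot\varphi(\Delta)$ divides $\Delta$. Since $\varphi$ is injective,
$\varphi(\Delta)$ has at least as many prime factors as $\Delta$, counted with
multiplicity. Therefore $J\varphi\in k^*$.

Thus $\varphi$ defines an \'etale birational morphism $X\to X$, which is an open
immersion by Zariski's main theorem. Its image is affine, so the complement of the
image is empty or a curve. In the latter case $\varphi$ would take an equation of
that curve to a constant, contrary to injectivity. $\Box$
\medskip

By Lemma 1, the ring of fixed elements of $\varphi$ is $k[f]$. This ring is
defined over $K$, and its elements of degree at most $\deg f$ form the space $k+kf$.
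So we may choose $f\in K[x,y]$, and then $P\in K[f]$.

Lemma 1 also shows that
\begin{equation}\label{irr}
f-c\ \mbox{ is irreducible in $A$ for every } c\in k.
\end{equation}
Indeed, let $f-c=w_1\cdots w_n$ with $w_i$ prime and $n\ge2$. Then
$f-c=\varphi(w_1)\cdots\varphi(w_n)$ with no constant factor, so $\varphi$ permutes
the $w_i$ up to scalars. The algebra $k[w_1,\dots,w_n]$ contains $f$ and
$w_1\notin k[f]$, so it has transcendence degree 2. This contradicts Lemma 1.

Put $F=k(f)$ and $R=F[x,y]\subset L$, and let $C=\Spec R$ be the generic fiber of
$f$. The ring $R$ is factorial, and $R^*=F^*$ by (\ref{irr}). The field $F$ is
algebraically closed in $L$. In particular, if $p>0$, then $f$ is not a $p$-th
power in $L$, and so $L/F$ is separable. Hence $C$ is geometrically integral. Let
$\overline C$ be its regular completion and $g$ the arithmetic genus of
$\overline C$. Our endomorphism induces a finite $F$-morphism
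$\Phi:\overline C\to\overline C$ of degree $d=[L:\varphi(L)]$, and $\Phi(C)\subseteq C$.

\head{Lemma 2.} Let $C$ be a regular, geometrically integral affine curve over
any field, with regular completion $\overline C$ of genus $g$. Suppose that
$\overline C$ has an endomorphism $\Phi$ of degree $d>1$ with $\Phi(C)\subseteq C$.
Then $\overline C$ is smooth, the points at infinity have separable residue fields,
and $\Phi$ permutes the geometric points at infinity. If $g\geq1$, then $\Phi$ is
purely inseparable.

\head{Proof.} Let $Z$ be the base change of $\overline C$ to the algebraic closure,
$\widetilde\OO$ the normalization of $\OO_Z$, and $\delta$ the length of
$\widetilde\OO/\OO_Z$. The map $\Phi$ is flat on $\overline C$, hence on $Z$.
So $\Phi^*\widetilde\OO$ is a coherent algebra of rational functions that contains
$\OO_Z$ with colength $d\delta$. It lies in $\widetilde\OO$, whence
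$d\delta\le\delta$. Thus $\delta=0$ and $Z$ is smooth.

Let $\Sigma\subset Z$ be the set of points at infinity. As $\Phi$ is surjective and
$\Phi^{-1}(\Sigma)\subseteq\Sigma$, the map $\Phi$ permutes $\Sigma$ and is totally
ramified there. Choose $n\ge1$ such that $\Phi^n$ fixes $\Sigma$ pointwise. The
derivative of $\Phi^n$ vanishes on $\Sigma$, so the points of $\Sigma$ are reduced
isolated points of the fixed scheme of $\Phi^n$. This scheme is defined over the
ground field, so these points are separable.

If $d_s$ is the separable degree of $\Phi$, the Hurwitz formula gives
$2g-2\ge d_s(2g-2)+d_s-1$. For $g\ge1$ this forces $d_s=1$. $\Box$
\medskip

The proof now splits into two cases.
\smallskip

\noindent{\bf Case I.} $g=0$. We show that $f$ is a coordinate of $K[x,y]$.
\smallskip

\noindent{\bf Case II.} $g\ge1$. We show that $f$ is exceptional.
\smallskip

In Case I we use a result of Russell and Sathaye \cite{RS}: {\it if
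$K(f)[x,y]=K(f)[w]$ for some $w$, then $f$ is a coordinate of $K[x,y]$.}
Given (\ref{irr}), the proof is short. Choose such a $w$ in $K[x,y]$ with
$J(f,w)\neq0$ of least degree. If $k[f,w]\ne A$, then some $f-c$ divides in $A$ an
element of $k[f,w]$ that it does not divide in $k[f,w]$. The image of $w$ in the
domain $A/(f-c)$ is then algebraic over $k$, hence constant. By linear algebra
this constant lies in $K(c)$; write it as $b(c)$ with $b\in K[t]$. Let $m$ be the
minimal polynomial of $c$ over $K$. Since $K[x,y]/(m(f))=K(c)[x,y]/(f-c)$, the
element $(w-b(f))/m(f)$ is a polynomial, which contradicts the choice of $w$.

Now let $g=0$. Then $\overline C$ is a geometrically integral conic, so
$\overline C\cong\PP^1_F$ by Tsen's theorem. There is only one point at infinity
because $R^*=F^*$, and it has degree 1 because $R$ is factorial. So
$C\cong\Aff^1_F$, and the result above, applied over $k$, gives $A=k[f,w]$. To
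apply it over $K$, we need to know that $C_K=\Spec K(f)[x,y]$ is an affine line.
There are two subcases.
\smallskip

\noindent{\bf (1)} $d>1$. By Lemma 2, the completion of $C_K$ is smooth, so its base
change to $F$ is $\overline C$. Its unique geometric point at infinity is separable,
hence rational. Thus $C_K$ is an affine line.
\smallskip

\noindent{\bf (2)} $d=1$. Then $\varphi(w)=\lambda w+\mu$ with
$\lambda,\mu\in k[f]$, and $\lambda\notin k$ because $\varphi$ is not surjective.
Note that $\lambda=J\varphi\in K[x,y]$. For $w_0=(\lambda-1)w+\mu$ we have $R=F[w_0]$
and $\varphi(w_0)=\lambda w_0$, and the solutions of $\varphi(z)=\lambda z$ in $R$
form the line $Fw_0$. This linear equation is defined over $K$, so it has a non-zero
solution $z\in K[x,y]$. Then $R=F[z]$, whence $K(f)[x,y]=K(f)[z]$.
This settles Case I.
\smallskip

In Case II, we first obtain the normal form over $k$.

\head{Proposition.} Let $g\ge1$. Then $p>0$, and the curve $f=0$ has geometric genus $g$.
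After $\varphi$ is replaced by a power, there is a coordinate pair $(u,v)$ of $A$ with
\begin{equation}\label{normal}
f=a(v)+h(u),\qquad \varphi(u)=\alpha u^q+\beta,\qquad \varphi(v)=v+r(u),
\end{equation}
where $q>1$ is a power of $p$, $a,h,r\in k[t]$, and $a$ is separable and additive.
Moreover, $k[u]$ is spanned by the solutions $w\in A$ of $\varphi(w)=w^q$.

\head{Proof.} Put $q=d$. By Lemma 2, either $q=1$, or $q$ is a power of $p>0$ and
$\Phi$ is purely inseparable.

\head{Step 1.} {\it The curve $C$ has only one point at infinity.}

Suppose that $Q_1\neq Q_2$ are two such points. We produce a unit of $R$ outside $F$.

If $q=1$, then $\Phi$ has infinite order, since $\varphi$ is not surjective. Pass to
the perfect closure of $F$ and normalize. The resulting smooth curve has an
automorphism of infinite order preserving the points at infinity. So it has genus 0
and exactly two geometric points at infinity, both rational. Their difference is the
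divisor of a function $z$. Some power of $z$ lies in $L$ and is the required unit.

If $q>1$, we may assume that $\Phi$ fixes every geometric point at infinity. Since
$\Phi^*$ kills differential forms, the endomorphism $\Phi_*$ of the Jacobian variety
of $\overline C$ has zero differential. Hence $\Phi_*-1$ has finite kernel. This
kernel contains the class of $(\deg Q_2)Q_1-(\deg Q_1)Q_2$, so a non-zero multiple of
this divisor is principal. Again we get the required unit.

\head{Step 2.} {\it There is a smooth projective surface $V\supset X$ on which $f$
is a morphism to $\PP^1$, with $V\setminus X=E\cup f^{-1}(\infty)$. Here
$E\cong\PP^1$ meets $f^{-1}(\infty)$ in one point, and the degree $e$ of $f$ on $E$
has no prime divisor other than $p$.}

Obtain $V$ from $\PP^2$ by blowing up the base points of the pencil $f=c$, including
the infinitely near ones. The boundary $V\setminus X$ is a tree of smooth rational
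curves with normal crossings, and its components form a basis of the unimodular
lattice ${\rm Pic}\,V$. By Step 1, $f$ is non-constant on exactly one component $E$.
On the other hand, $f$ is non-constant on every exceptional curve that carries no
further base point. It follows that each center after the first lies on the
exceptional curve of the preceding blow-up, that $E$ is the last exceptional curve,
and that all the other exceptional curves have self-intersection at most $-2$.

Removing $E$ from the tree leaves a branch $\Gamma_\infty$ containing the line at
infinity, and a second branch $\Gamma$, possibly empty. The branch $\Gamma$ is a chain
attached to $E$ at one end. Indeed, each blow-up either makes the second branch empty,
or keeps it, or adds the preceding exceptional curve to its end. The fibers of $f$ on
$V$ are connected, so $\Gamma_\infty=f^{-1}(\infty)$.

Write $[\,\cdot\,]$ for the determinant of the negative of the intersection matrix,
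and let $E_0$ be the component of $\Gamma_\infty$ that meets $E$. Then
$$\pm1=[V\setminus X]=[\Gamma_\infty]\,[E\cup\Gamma]-[\Gamma_\infty-E_0]\,[\Gamma].$$
Here $[\Gamma_\infty]=0$, because $\Gamma_\infty$ supports a fiber. So
$[\Gamma]=\pm1$. A non-empty chain of curves with self-intersections at most $-2$ has
determinant at least 2. Hence $\Gamma$ is empty.

The divisor $f^*(\infty)$ has intersection number $0$ or $e$ with each boundary
component. By unimodularity, all its coefficients are divisible by $e$. Suppose that a
prime $\ell\ne p$ divides $e$. Then the normalization of $V$ in $L(f^{1/\ell})$ is
\'etale of degree $\ell$ near $\Gamma_\infty$. Since $\Gamma_\infty$ is simply
connected, its preimage is disconnected. But this preimage is a fiber of the morphism
$f^{1/\ell}$, whose generic fiber is a base change of $\overline C$ and so is
geometrically connected. This contradicts Zariski's connectedness theorem.

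\head{Step 3.} {\it We have $\varphi(A)=k[x^q,y^q,f]$. In particular, $q>1$.}

Let $T=\Spec k[f]$ and $U=V\setminus\Gamma_\infty$. The morphism $U\to T$ is projective
and flat, and its fibers are integral by (\ref{irr}) and Step 2. Let $U'$, $X'$, $E'$
be the base changes of $U$, $X$, $E\cap U$ by the absolute $q$-th power Frobenius of
$T$ (the identity if $q=1$). The surface $U'$ is flat over $T$, with reduced fibers
and, by Lemma 2, regular generic fiber. So it is normal. The divisor $E'$ is reduced,
again by Lemma 2.

The relative Frobenius identifies the ring of $X'$ with $A'=k[x^q,y^q,f]$. The fraction
field of $A'$ is $FL^q$. It equals $\varphi(L)$, since $FL^q\subseteq\varphi(L)$ and $L$
has degree $q$ over both. As $A$ is integral over the normal ring $A'$, we get
$\varphi(A)\subseteq A\cap FL^q=A'$. Thus $\varphi$ defines a birational $T$-morphism
$\psi:X'\to X$. It identifies the generic fibers of $U'$ and $U$, together with their
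points at infinity. We claim that $\psi$ extends to an isomorphism $U'\to U$.

Let $W$ be the normalization of the closure of the graph of $\psi$ in $U'\times_TU$.
Fix $c\in k$, and let $D\subset U$ and $D'\subset U'$ be the fibers over $c$. Each
component of the fiber of $W$ maps onto $D$ or $D'$, so it is one of the strict
transforms $\widetilde D$, $\widetilde D'$. If $\widetilde D=\widetilde D'$ for all $c$,
then both projections of $W$ are finite and birational, and the claim follows by
normality.

Suppose that $\widetilde D\ne\widetilde D'$. Then $\widetilde D$ is contracted to a
point $Q'\in D'$. Likewise $\widetilde D'$ is contracted to a point of $D$, and this
point lies in $X$ because $\psi(X')\subseteq X$. So the common strict transform of $E$
and $E'$ misses $\widetilde D'$, and therefore $E'\cap D'=\{Q'\}$.

The surface $U'$ is smooth at $Q'$. This is clear if $q=1$. If $q>1$, then $E\cap D$ is
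also a single point, as $U'\to U$ is a homeomorphism. So $f-c$ has one zero and one pole
on $E\cong\PP^1$, and is the $e$-th power of a function on $E$. But $e$ is a power of
$p$, and $f$ is separable on $E$ by Lemma 2. Hence $E\cdot D=e=1$. So $U\to T$ is smooth
at $E\cap D$, and $U'\to T$ is smooth at $Q'$.

We finish as in the usual proof of uniqueness of minimal models. The divisor of
$\omega=dx\wedge dy$ on $U$ is $mE$, where $me=2g-2\ge0$ by adjunction. The form
$\psi^*\omega$ has no polar divisor on $X'$ and has order $m\geq0$ along $E'$. So it is
regular at the smooth point $Q'$, and it must vanish along the divisor $\widetilde D$,
which is contracted to $Q'$. However, $\omega$ does not vanish along $D$. This
contradiction proves the claim.

The isomorphism $U'\to U$ takes $E'$ to $E\cap U$, so $\varphi(A)=A'$. Since $\varphi$ is
not surjective, $q>1$ and $p>0$.

\head{Step 4.} {\it There are smooth connected affine curves $Y$ and $B$, with a finite
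group $G$ acting freely on each, such that $X=(Y\times B)/G$, $B/G=T$ and
$Y/G\cong\Aff^1$.}

By Step 3, we can define a ring endomorphism of $A$ by $\tau(w)=\varphi^{-1}(w^q)$.
On $k[f]$ it is the $q$-th power map. Choose $n$ so that $M=H^0(U,\OO(nE))\subset A$
contains $x$ and $y$. This is a free $k[f]$-module of finite rank. By Step 3 and flat
base change, $\varphi(M)=H^0(U',\OO(nE'))$ is spanned over $k[f]$ by the $q$-th powers
of the elements of $M$. In other words, $\tau(M)$ lies in $M$ and spans it.

Lang's theorem, in the form given by Katz \cite[Proposition 4.1.1]{Katz}, says that a
finite free module with such a $q$-linear operator acquires a basis of fixed vectors on
a connected finite \'etale Galois cover $B\to T$. Here the operator is extended by
$\tau(w\otimes b)=\tau(w)\otimes b^q$. Let $G$ be the Galois group, put
$\widetilde A=A\otimes_{k[f]}\OO(B)$, and let $A_0$ be the $\FF_q$-algebra of
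$\tau$-fixed elements of $\widetilde A$. The map
$$A_0\otimes_{\FF_q}\OO(B)\longrightarrow\widetilde A$$
is onto, because $x,y\in M$. It is also injective. Otherwise, take a shortest relation
$\sum b_iw_i=0$ among $\FF_q$-independent $w_i\in A_0$, with $b_i\in k(B)$ and $b_1=1$.
Applying $\tau$ and subtracting gives $b_i\in\FF_q$ for all $i$, which is absurd.

Put $Y=\Spec(A_0\otimes_{\FF_q}k)$. Then $X\times_TB=Y\times B$. So $Y$ is a smooth
connected curve of genus $g$, and every closed fiber of $f:X\to T$ is isomorphic to $Y$.
The group $G$ commutes with $\tau$, so it acts on $Y$, and $X=(Y\times B)/G$. Dividing $B$
by the kernel of this action, we may assume that $G$ acts faithfully on $Y$.

The ring $\OO(Y)$ is algebraically closed in $\widetilde A$. Hence $\OO(Y)^G=\OO(Y)\cap A$
is algebraically closed in $A$, and equals $k[u]$ for some $u$. Suppose that a point
$\eta\in Y$ has a stabilizer of order $m$. Then all components of the divisor of
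$u-u(\eta)$ have multiplicity $m$ on $Y\times B$, and so also on $X$, because
$Y\times B\to X$ is \'etale. Thus $u-u(\eta)$ has an $m$-th root in $A$. This root lies in
$k[u]$, so $m=1$. Hence $G$ acts freely on $Y$.

Extend $\varphi$ to $\widetilde A$ by $\OO(B)$-linearity. It commutes with $G$, and
$\varphi\tau$ is the $q$-th power map. So $\varphi(w)=w^q$ for $w\in A_0$, and $\varphi$
preserves $\OO(Y)$. The ring $k[u]$ is spanned by
$A_0^G=\{w\in A:\varphi(w)=w^q\}$. Consequently $\varphi(k[u])=k[u^q]$, that is,
$\varphi(u)=\alpha u^q+\beta$.

\head{Step 5.} {\it $G$ is a $p$-group, and $B\cong\Aff^1$.}

Let $H\subseteq G$ be the stabilizer of a point at infinity of $Y$. Since
$C\otimes_Fk(B)=Y\otimes_kk(B)$, the point at infinity of $C$ has residue field $k(B)^H$.
Hence $B/H\cong E\cap U\cong\Aff^1$, and $[G:H]=e$ is a power of $p$. As an inertia group,
$H$ has a normal $p$-subgroup with cyclic quotient of order prime to $p$. The cover
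$B\to B/H$ is \'etale, and $\Aff^1$ has no non-trivial connected cyclic \'etale cover of
degree prime to $p$. So $H$, and with it $G$, is a $p$-group.

Let $Z$ be either $Y$ or $B$; both are connected \'etale $G$-covers of $\Aff^1$. The inertia
group at infinity is all of $G$. Otherwise it would lie in a proper normal subgroup, and
$\PP^1$ would have a non-trivial connected \'etale cover. So $Z$ has one point at infinity.
Let $G=G_0=G_1\supseteq G_2\supseteq\cdots$ be the lower ramification groups there, and put
$N_Z=G_2$, a normal subgroup of $G$. By the Hurwitz formula, twice the genus of $Z$ is
$\sum_{i\ge2}(|G_i|-1)$. So $Z$ has positive genus exactly when $N_Z\ne1$.

We use \'etale cohomology with coefficients in $\overline{\mathbb Q}_\ell$, $\ell\ne p$.
The curve $Z$ and its completion have the same $H^1$. By Weil's formula
\cite[Chapter VI, \S4]{Serre}, a non-trivial irreducible representation $\rho$ of $G$
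occurs in $H^1(Z)$ with multiplicity
$$\sum_{i\ge0}\frac{|G_i|}{|G|}\dim(\rho/\rho^{G_i})-2\dim\rho
=\sum_{i\ge2}\frac{|G_i|}{|G|}\dim(\rho/\rho^{G_i}).$$
Thus $\rho$ occurs whenever it is non-trivial on $N_Z$.

We know that $N_Y\ne1$. Suppose that $N_B\neq1$ as well. Both subgroups then meet the center
of the $p$-group $G$ non-trivially. The character group of the center is not a union of two
proper subgroups, so some character of the center is non-trivial on both intersections. An
irreducible representation with this central character occurs in $H^1(Y)$, and its dual
occurs in $H^1(B)$. This is impossible, because
$$\bigl(H^1(Y)\otimes H^1(B)\bigr)^G=H^2(Y\times B)^G=H^2(\Aff^2)=0.$$
So $B$ has genus 0, and $B\cong\Aff^1$.

\head{Step 6.} {\it The normal form.}

Write $\OO(B)=k[s]$. The $p$-group $G$ acts by translations, so we regard it as a subgroup
of $k$, with $\lambda\in G$ sending $s$ to $s+\lambda$. The invariants are generated by the
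separable additive polynomial $\prod_{\lambda\in G}(s-\lambda)$. After a translation of $s$,
we thus have $f=a(s)$, where $a$ is separable and additive with kernel $G$.

Since $G$ acts freely on the affine curve $Y$, we have $H^1(G,\OO(Y))=0$. So there is
$z\in\OO(Y)$ that each $\lambda\in G$ sends to $z+\lambda$. Then $v=s-z$ is invariant, and
$$A=\bigl(\OO(Y)[v]\bigr)^G=k[u,v].$$
The elements $a(z)$ and $z-\varphi(z)$ of $\OO(Y)$ are invariant too; call them $h(u)$ and
$r(u)$. Then $f=a(v)+h(u)$ and $\varphi(v)=v+r(u)$. The Proposition is proved. $\Box$
\medskip

It remains to show that $u$ and $v$ can be chosen in $K[x,y]$. The shape of (\ref{normal})
is preserved by affine changes of $u$, and by the changes $v\to\gamma v+b(u)$ with
$\gamma\in k^*$ and $b\in k[t]$. If $\partial$ is a $K$-derivation of a finite extension $K'$
of $K$, we let it act on $K'[x,y]$ with $\partial x=\partial y=0$. It commutes with $\varphi$.

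Let $\varphi(w)=w^q$, and let $\partial$ be a $K$-derivation of the field generated over $K$
by the coefficients of $w$. Then $\varphi(\partial w)=0$, so $\partial w=0$ and $\partial=0$.
Hence the coefficients of $w$ are separable over $K$. The set of all such $w$ is Galois
stable, so its span $k[u]$ is defined over $K$. As we did for $f$, we may therefore choose
$u\in K[x,y]$. Then $\alpha,\beta\in K$.

If $\deg u=1$, take $v=x$ or $v=y$. If $\deg u>1$, the degree reduction theorem of Jung and
van der Kulk \cite{Kulk} lets us choose $v$ with $\deg v<\deg u$. Such a $v$ is unique up to
an affine change. We normalize it so that its constant term is 0 and one chosen coefficient
is 1. Then $v$ is fixed by ${\rm Aut}(k/K)$, so its coefficients generate a purely inseparable
extension $K'$ of $K$. We have $K'[x,y]=K'[u,v]$, and hence $a,h,r\in K'[t]$. We claim that
$K'=K$.

For $\theta\in k[t]$, let $\nu(\theta)$ be the largest exponent occurring in $\theta$ that is
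not among $1,p,p^2,\dots$, with $\nu(\theta)=0$ if there is none. For a non-zero additive
polynomial $b$, we have
$$\nu(b(\theta))=\deg b\cdot\nu(\theta),\qquad
\nu(\theta(\alpha t^q+\beta))=q\,\nu(\theta).$$
Now $\nu(h)>0$. Otherwise the curve $f=0$ would be a coset of a subgroup of $k^2$ and would
have infinitely many automorphisms, which an affine curve of positive genus does not. The
equality $\varphi(f)=f$ is the identity (\ref{cond}), so $\nu(r)>0$ as well.

We need one more observation: {\it if $b$ is additive and
$\deg(b(v)+\theta(u))\le\deg u$, then $\nu(\theta)=0$.} Indeed, $b'$ is a constant, so the
coefficients of the form $\theta'(u)\,du$ have degree less than $\deg u$. As $du\ne0$, the
derivative $\theta'$ is constant too. Write $\theta=\theta't+\theta_1^p$ and $b=b't+b_1^p$,
with $b_1$ additive. Then $\deg(b_1(v)+\theta_1(u))\le\deg u$, and induction on $\deg\theta$
applies.

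Suppose now that $K'\ne K$, and let $\partial$ be a non-zero $K$-derivation of $K'$. Denote by
$\theta^\partial$ the result of applying $\partial$ to the coefficients of $\theta\in K'[t]$.
From $\partial f=\partial u=0$ we get $a'(0)\,\partial v+a^\partial(v)+h^\partial(u)=0$. Thus
$$\partial v=b(v)+\theta(u)$$
with $b$ additive. Since $\deg\partial v\le\deg v<\deg u$, the observation gives
$\nu(\theta)=0$. The equality $\varphi(\partial v)=\partial(\varphi(v))$ reads
$$b(r(t))=r^\partial(t)+\theta(t)-\theta(\alpha t^q+\beta).$$
Hence $\nu(b(r))\le\nu(r)$, and so $\deg b\le1$. Then $\theta(u)=\partial v-b(v)$ has degree less
than $\deg u$, and is constant. So $\partial v\in K'v+K'$, and the normalization of $v$ forces
$\partial v=0$. But then $\partial=0$, a contradiction. Therefore $K'=K$, and $f$ is exceptional.

Finally, let $\varphi_0$ be the original endomorphism, of which $\varphi$ is a power. It
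preserves the set of solutions of $\varphi(w)=w^q$, so $\varphi_0(u)\in K[u]$. An iterate of this
one-variable polynomial is purely inseparable of degree greater than 1. Hence
$\varphi_0(u)=\alpha_0u^{q_0}+\beta_0$ for a power $q_0>1$ of $p$. Since $\varphi_0(f)$ has degree
1 in $f$, we have $a(\varphi_0(v))\in K^*a(v)+K[u]$. Comparing the leading terms in $v$, we get
$\varphi_0(v)\in K^*v+K[u]$. This completes the proof of Theorem 2. $\Box$

\section{Proof of Theorem 1 and the Corollaries}

We begin with a rigidity property of the polynomials (\ref{form}).

\head{Lemma 3.} Let $f=a(v)+h(u)$ be irreducible over $k$, with $a$ separable and additive, and
let the curve $f=0$ have positive genus. Suppose that $\xi,\eta\in k[t]$ satisfy
$a(\eta)+h(\xi)=a_1(t)+c$, where $a_1\neq0$ is additive and $c\in k$. Then $\xi$ is constant.

\head{Proof.} The identity component of the smooth one-dimensional subgroup $a(t_1)=a_1(t_2)$ of
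$k^2$ is isomorphic to the additive group. So there are non-zero additive polynomials $b,b_1$ with
$a(b(t))=a_1(b_1(t))$. Choose $c_0\in k$ with $a(c_0)=c$. Then
$$u=\xi(b_1(t)),\qquad v=\eta(b_1(t))-b(t)-c_0$$
defines a morphism from the line to the curve $f=0$. It must be constant. $\Box$
\medskip

Suppose that such an $f$ has a second presentation $a_1(v_1)+h_1(u_1)$. By Lemma 3, $u$ is constant
on every line $u_1=c$. So $u\in K^*u_1+K$, and $v\in K^*v_1+K[u_1]$. Condition (\ref{cond}) says that
$f$ is fixed by a mapping
\begin{equation}\label{map}
u\to\alpha u^q+\beta,\qquad v\to v+r(u),
\end{equation}
and this mapping has the same shape in the coordinates $(u_1,v_1)$. Thus (\ref{cond}) is independent
of the presentation, as stated in the Introduction.

\head{Proof of Theorem 1.} Constants satisfy (b) only, so let $P$ be non-constant. As in Section 2,
let $k[f]$ be the algebraic closure of $k[P]$ in $A$.

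Suppose that $P$ is fixed by an endomorphism $\varphi$ that is not an automorphism. If $\varphi$ is
injective, then Theorem 2 gives (b) or (c), since a coordinate generates a proper retract. If not, we
argue as in \cite{DY}. The algebra $\varphi(A)$ has transcendence degree 1 and contains $P$, so it lies
in $k[f]$. As at the start of Section 2, some power $\varphi^n$ is the identity on $k[f]$. Then
$\varphi^n$ is idempotent, and $\varphi^n(K[x,y])$ is a proper retract containing $P$. Thus at least one
of (a), (b), (c) holds.

Clearly (b) excludes (a). So does (c), because the mapping (\ref{map}) has zero Jacobian determinant.
Suppose that (b) and (c) both hold. The exceptional polynomial in (c) is irreducible over $k$, so we may
take it to be $f$. As we have just seen, a retraction $\pi$ onto a proper retract containing $P$ maps $A$
into $k[f]$ and fixes $f$. Write $\pi(u)=\xi(f)$ and $\pi(v)=\eta(f)$. Then $a(\eta(t))+h(\xi(t))=t$. By
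Lemma 3, $\xi$ is constant, and so $\deg a=1$. But then the curve $f=0$ is a line, a contradiction. $\Box$

\head{Proof of Corollary 1.} In characteristic 0 there are no exceptional polynomials. If $p>0$ and
$n\ge2$ is prime to $p$, then $y^p-y+x^n$ is absolutely irreducible and defines a curve of genus
$(p-1)(n-1)/2>0$. It satisfies (\ref{cond}) with $q=p$, $\alpha=1$, $\beta=0$ and $r=-t^n$. So it is
exceptional, and Theorem 1 applies. $\Box$

\head{Proof of Corollary 2.} By Theorem 1, it suffices to check that (\ref{cond}) holds for all such $a$
and $h$, since $a(v)+h(u)$ is then fixed by the mapping (\ref{map}). Choose $q$ so that $\FF_q$ contains the
coefficients of $a$ and $h$ and the roots of $a$. Division with remainder of additive polynomials gives
$t^q-t=b(a(t))$ for an additive $b\in K[t]$. Since $a$ commutes with $t^q-t$ under composition, we also have
$a(b(t))=t^q-t$. So $h(t)-h(t^q)=h(t)-h(t)^q=a(-b(h(t)))$. $\Box$

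\head{Proof of Corollary 3.} Since $J\varphi\ne0$, the mapping $\varphi$ is injective. Suppose that it is
not an automorphism. The second case of Theorem 2 would give $J\varphi=0$, so $P\in K[f]$ for a coordinate
pair $(f,w)$. This proves (1). In (2), $\varphi(f)$ has degree 1 in $f$, so the derivative of $\varphi(w)$
with respect to $w$ is a non-zero constant. The degree of $\varphi(w)$ in $w$ equals
$[K(x,y):\varphi(K(x,y))]$, which is non-zero in $K$. So this degree is 1, and $\varphi$ is an automorphism
after all. $\Box$
\medskip

We close with an example showing that (\ref{cond}) cannot be omitted over larger fields. Let $p\ge5$,
$c\in K$, and
$$f_c=y^p-y+x^3+cx.$$
This polynomial is absolutely irreducible and defines a curve of genus $p-1$. The last paragraph of the
proof of Theorem 1 shows, without using (\ref{cond}), that it lies in no proper retract. So $f_c$ is a test
polynomial exactly when (\ref{cond}) fails for $a=t^p-t$ and $h=t^3+ct$.

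Suppose that (\ref{cond}) holds, and write $\alpha t^q+\beta=(\alpha_1t+\beta_1)^q$ over $k$. Every element of
$k[t]$ is congruent to its $q$-th power modulo $a(k[t])$. Hence
$$t^3+ct-(\alpha_1t+\beta_1)^3-c^{1/q}(\alpha_1t+\beta_1)\in a(k[t]).$$
The left side has degree less than $p$, so it is constant. This gives $\alpha_1^3=1$, $\beta_1=0$ and
$c^{3q}=c^3$. Together with the proof of Corollary 2, this shows that {\it $f_c$ is a test polynomial if and
only if $c$ is transcendental over $\FF_p$.}

\end{document}
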